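# An Accurate Susceptibility for the Broken Spin Chains of Sr₂CuO₃ from Current Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits for the exchange constant $J$ of Sr₂CuO₃ must separate the susceptibility $\chi$ of the spin-1/2 Heisenberg chain from the contribution of chain breaks. We calculate the free energy of a finite open segment through third order in the marginal coupling, for any ratio of temperature, field and level spacing. Only the first order of this crossover was known. A dilute break contributes a susceptibility $\chi_B$ with $1/(6T\chi_B)=1/\delta-3.327-0.031\,\delta+O(\delta^2)$, where $\delta=\pi^2J\chi-1$. This corrects the published second order, supplies the third, and contains no adjustable constant.

---

The antiferromagnetic spin-1/2 Heisenberg chain with $N$ sites and free ends,

$$H=J\sum_{i=1}^{N-1}\mathbf S_i\cdot\mathbf S_{i+1}-hS^z,\tag{1}$$

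describes the segments into which defects cut a real spin chain. Here $\mathbf S$ is the total spin, and the Zeeman factor and $k_B$ are set to one. The zero-field susceptibility of a long segment has a bulk and a boundary part,

$$\chi_N(T)=\langle (S^z)^2\rangle_T/T\;\to\;N\chi(T)+\chi_B(T).\tag{2}$$

Bonner and Fisher [1] estimated $\chi$ from short chains, and its logarithmic singularity was found thirty years later [2]. Lukyanov [3] determined the scale of the logarithm. Up to powers of $T/J$,

$$\delta(T)\equiv\pi^2J\chi-1=\frac g2+O(g^3),\qquad \frac1g+\frac{\ln g}2=\ln\frac{T_0}T,\tag{3}$$

with $T_0=\sqrt{\pi/2}\,e^{\gamma+1/4}J=2.866J$. The whole curve $\chi(T)$ is now known very precisely from the Bethe ansatz [4].

Eggert [5] fitted this curve, a constant and a Curie–Weiss term to data on Sr₂CuO₃ and obtained $J\approx1700$ K. He noted that the Curie–Weiss term cannot be fully adequate. Later measurements gave $J\approx2200$ K [6]. Free ends were then shown to produce a Curie-like term $\chi_B\approx g/12T$ [7], and Sirker *et al.* [8,9] explained the data by a concentration $p$ of breaks,

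$$\chi^{tot}=p^2\sum_N(1-p)^N\chi_N(T)+\chi^{VV},\tag{4}$$

where $\chi^{VV}$ is the constant background. For $T\gg pJ$ the first term becomes $(1-p)\chi+p\chi_B$.

The least accurate ingredient of (4) is $\chi_N$. It is known analytically only to first order in $g$, with the scale of $g$ estimated by the smaller of the length and the thermal length [8,9]. For $\chi_B$, reference [9] gives a second-order coefficient based on a numerical integration. Exact determinant formulas for the surface free energy exist [10], but to our knowledge they have not been expanded in $g$.

We will now calculate $\chi_N$ through third order. The general result is equation (17). Its limit for long segments is

$$T\chi_B=\frac\delta6+\left(\frac14+\frac{5\zeta(3)}{2\pi^2}\right)\delta^2+\left(\frac13+\frac{15\zeta(3)}{2\pi^2}+\frac{11\pi^2}{180}\right)\delta^3+O(\delta^4),\tag{5}$$

or, in a form convenient for fits,

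$$\frac1{6T\chi_B}=\frac1\delta-3.327-0.031\,\delta+O(\delta^2).\tag{6}$$

Our starting point is the established low-energy theory of the open chain [11,12]. We neglect terms suppressed by powers of $1/N$, $T/J$ or $h/J$, so that the length is $L=N$.

The states form one module of the current algebra

$$[J^a_n,J^b_m]=i\epsilon^{abc}J^c_{n+m}+\tfrac n2\delta^{ab}\delta_{n+m,0},\qquad \mathbf J_0=\mathbf S,$$

with integer spin for even $N$ and half-integer spin for odd $N$. Free ends impose $\mathbf J_R(x)=\mathbf J_L(-x)$. The Hamiltonian with the marginal interaction $\mathbf J_L\cdot\mathbf J_R$ is therefore

$$H=\frac{\pi v_0}L\Big[L_0-\lambda_0\sum_{n\in\mathbb Z}e^{-\epsilon|n|}V_n\Big],\qquad V_n=\mathbf J_n\cdot\mathbf J_n,\tag{7}$$

with a cutoff $\epsilon\propto1/L$. The operator $V_n$ lowers $L_0$ by $2n$, and $V_0=\mathbf S^2$ commutes with every $V_n$.

We remove the terms with $n\ne0$ by a canonical transformation. From here on, mode sums run over positive integers and $l=n+m$. The standard van Vleck expansion [13], reduced with the Jacobi identity, turns the bracket in (7) into the Hermitian part of

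$$L_0-\lambda_0\mathbf S^2-\lambda_0^2\sum_n\frac{e^{-2\epsilon n}}{2n}[V_n,V_{-n}]-\lambda_0^3\sum_{n,m}\frac{e^{-2\epsilon l}}{2nl}[V_n,[V_m,V_{-l}]].\tag{8}$$

To evaluate it, write $(a,b)=\mathbf J_a\cdot\mathbf J_b$ and $[a,b,c]=i\mathbf J_a\cdot(\mathbf J_b\times\mathbf J_c)$. Define

$$K_n=(-n,n),\qquad \mathbf Q_n=i\mathbf J_{-n}\times\mathbf J_n,\qquad \mathbf P_{nm}=(-l,n)\mathbf J_m-\mathbf J_{-l}(n,m),$$

together with $\mathbf Q=\sum\mathbf Q_n/n$ and $\mathbf P=\sum\mathbf P_{nm}/nl$. Nonlocal charges of this type also occur in the expansion of Kondo loop operators [14]. The current algebra gives

$$\begin{aligned}
[V_n,\mathbf J_k]&=2i\,\mathbf J_{n+k}\times\mathbf J_n+2\mathbf J_{2n+k}+n\delta_{n+k,0}\mathbf J_n,\\
[V_n,V_{-n}]&=2nK_n-4\mathbf S\cdot\mathbf Q_n-4\mathbf S^2+\tfrac32n^2+3n,\\
\tfrac14[V_m,V_{-l}]&=[-l,-n,m]+(-l,m-n)+(-l-n,m)-V_{-n}.
\end{aligned}\tag{9}$$

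The double commutator contains the antisymmetric combination $E_{nm}=[-l,n,m]+K_l$ and three quartic operators,

$$A_{mn}=J^a_{-m}J^b_{-n}J^b_nJ^a_m,\qquad B_{mn}=(-m,-n)(n,m),\qquad C_{mn}=J^a_{-m}J^b_{-n}J^a_nJ^b_m .$$

Let $\simeq$ denote equality of Hermitian parts up to a constant. We apply the first line of (9) to the third and move the annihilators to the right:

$$\begin{aligned}
\tfrac14[V_n,[V_m,V_{-l}]]\simeq{}&2(A_{mn}-B_{mn})+2(C_{ln}-A_{ln})-2\mathbf S\cdot\mathbf P_{nm}-4E_{nl}\\
&+n(E_{nm}-K_l+2K_m-2K_n)+6K_m-2K_l+2K_{l+n}\\
&+2\mathbf S\cdot\mathbf Q_m+4\mathbf S\cdot\mathbf Q_n+4\mathbf S^2+X_{nm},
\end{aligned}$$

$$X_{nm}=\begin{cases}4E_{n,m-n}-4K_m+2K_{m-n},&m>n,\\ 4\mathbf S\cdot\mathbf Q_n+2\mathbf S^2,&m=n,\\ 4E_{m,n-m}+4K_n-8K_m+2K_{n-m},&m<n.\end{cases}$$

This must be summed with the weight $e^{-2\epsilon l}/nl$. We use $1/nl+1/ml=1/nm$ and the reordering rules

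$$A_{nm}-A_{mn}\simeq C_{mn}-C_{nm}\simeq2E_{nm},\qquad C_{nn}-A_{nn}=-K_{2n}.$$

The terms $A,B,C,E$ then add up to $\Sigma+\sum_rK_{2r}/r^2$, where

$$\Sigma=\sum_{n,m}\Big[\frac{C_{mn}-B_{mn}}{nm}+\frac{2E_{nm}}{nl}\Big].$$

The same double sum appears when $\mathbf Q^2$ is normal ordered. With harmonic numbers $H_r$,

$$\mathbf Q^2\simeq\Sigma+\sum_r\Big[\Big(\frac{4H_{r-1}+1}r+\frac2{r^2}\Big)K_r+\frac{\mathbf S\cdot\mathbf Q_r}{r^2}\Big].$$

With $\ell=\sum e^{-2\epsilon n}/n=\ln L+\text{const}$, the other terms give for $\epsilon\to0$

$$-2\mathbf S\cdot\mathbf P+\big(2\ell^2+\zeta(2)\big)\mathbf S^2+\sum_r\Big[\Big(\frac{4H_r+1}r-1\Big)K_r-\frac{K_{2r}}{r^2}+\Big(\frac{4\ell-2H_r}r+\frac2{r^2}\Big)\mathbf S\cdot\mathbf Q_r\Big].$$

We insert these sums in (8) and use the Sugawara formula $\sum K_r=(3L_0-\mathbf S^2)/2$. All cutoff dependence is absorbed by the definitions

$$v=v_0\big(1-\tfrac32\lambda_0^2+3\lambda_0^3\big),\qquad \frac v{v_0}\lambda=\lambda_0-\big(2\ell+\tfrac12\big)\lambda_0^2+\big(4\ell^2+2\zeta(2)+1\big)\lambda_0^3 .$$

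These imply the known two-loop flow $d\lambda/d\ln L=-2\lambda^2-2\lambda^3$. Up to a constant and terms of order $\lambda^4$, the low-lying spectrum of the open chain is that of

$$H_{\rm eff}=\frac{\pi v}L\big[L_0-\lambda\mathbf S^2+\lambda^2W_2+\lambda^3W_3\big],\tag{10}$$

where

$$W_2=2\mathbf S\cdot\mathbf Q,\qquad W_3\simeq\mathbf S\cdot\mathbf R-2\mathbf Q^2-4\sum_r\frac{K_r}{r^2},$$

$$\mathbf R=2\mathbf Q+4\mathbf P+2\sum_r\Big(\frac{2H_r}r-\frac1{r^2}\Big)\mathbf Q_r .$$

For example, the lowest triplet has $\mathbf Q=-\mathbf S/2$, $K_1=1/2$ and $\mathbf P=0$. The gap of an even chain is therefore $(\pi v/L)(1-2\lambda-2\lambda^2-7\lambda^3)$.

We turn to the thermal traces. Set $t=\pi v/LT$ and $u=h/T$, and let $\langle X\rangle={\rm Tr}\,(e^{-tL_0+uS^z}X)$. The unperturbed partition function is

$$Z_0=\sum_{S^z}e^{-t(S^z)^2+uS^z}\prod_n(1-e^{-tn})^{-1}.$$

We write $b(x)=1/(e^x-1)$ and $c(x)=b(x)+\frac12$. A $c$ without argument means $c(u)$, and $\partial=\partial_u$. For a vector operator $\mathbf X$ that commutes with $L_0$, the projection theorem gives

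$$\langle\mathbf S\cdot\mathbf X\rangle=(\partial+2c)\langle X^z\rangle .$$

Let $j^\pm_n=J_n^\pm$ and $j_n^0=\sqrt2J^z_n$. To the label $\mu=(n,\alpha)$, with $\alpha=0,\pm1$, attach $x_\mu=tn+\alpha u$ and $k_\mu=n+2\alpha\partial$. Cyclicity of the trace gives the torus Ward identity [15]

$$\langle Xj_\mu\rangle=b(x_\mu)\langle[j_\mu,X]\rangle .\tag{11}$$

Hence $G_\mu\equiv\langle j_{-\mu}j_\mu\rangle=b(x_\mu)k_\mu Z_0$, except that $G_0^0=2\partial^2Z_0$. We also need

$$q_n=\tfrac12(G_n^+-G_n^-),\qquad q=\langle Q^z\rangle=\sum_n\frac{q_n}n,\qquad \Phi_n^\alpha=\sum_m\frac{G^\alpha_{m+n}-G^{-\alpha}_{m-n}}m .$$

Note that $q_0=-\partial Z_0$ and $q_n+q_{-n}=2q_0$. Below, $\sum_\alpha$ runs over $\pm1$.

Three-point functions follow from (11) and are proportional to

$$\Gamma(\mu,\nu)=b(x_\nu)(G_\mu-G_{\mu+\nu})=b(x_{\mu+\nu})(G_{-\mu}-G_\nu)=G_{\mu+\nu}-\Gamma(\nu,\mu).\tag{12}$$

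The three forms agree because $b(x)b(y)=b(x+y)[1+b(x)+b(y)]$. In particular $\langle P^z_{nm}\rangle=-(\tau_1+\tau_2)/2$, where

$$\tau_1=\sum_\alpha\alpha\,\Gamma\big((n,\alpha),(m,0)\big),\qquad \tau_2=\sum_\alpha\alpha\,\Gamma\big((n,\alpha),(m,-\alpha)\big).$$

By (12), $\tau_2$ is symmetric in $n$ and $m$.

For $\langle\mathbf Q^2\rangle$ we apply (11) twice, each time to the last current. The required commutator is

$$[J^b_n,Q^a_m]=\delta^{ab}\big[(-m,l)-(n-m,m)\big]+J^a_{n-m}J^b_m-J^b_{-m}J^a_l+\tfrac{in}2\delta_{nm}\epsilon^{abe}J^e_n .$$

The longitudinal part is

$$\langle Q_z^2\rangle=\sum_{n,\alpha}\frac1{2n}\Big\{\alpha\,b(x_n^\alpha)k_n^\alpha q+c'(x^\alpha_n)\Big[\Phi_n^0+\Phi_0^\alpha-\Big(\frac n2+2\alpha\partial\Big)Z_0\Big]\Big\}.\tag{13}$$

The transverse part simplifies with the identity

$$c(x)c(x+u)=\tfrac14+c(u)[c(x)-c(x+u)]\tag{14}$$

and becomes

$$\langle Q_\perp^2\rangle=c\Big[Y_2-Y_1-q+2\partial Z_0\sum_n\frac{b(tn)}n\Big],\tag{15}$$

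$$Y_1=\sum_{n,\alpha}\frac\alpha nb(tn)(\Phi^\alpha_n-\Phi^\alpha_0),\qquad Y_2=\sum_{n,\alpha}\frac\alpha nb(x_n^\alpha)\Phi_n^\alpha .$$

Both sums are related to $\langle P^z\rangle$. Define $D=\sum b(tn)(q_n-q_0)/n^2$ and $\eta=\sum H_{n-1}q_n/n$. Splitting $\Phi_n$ into $m>n$, $m=n$ and $m<n$ and using (12), we get

$$Y_1=\sum_{n,m}\Big[\frac{\tau_1-\tau_2}{ml}-\frac{\tau_1}{nm}\Big]-2D=2\langle P^z\rangle-2D,$$

$$Y_2=\sum_{n,m}\Big[\frac{\tau_2-\tau_1}{ml}+\frac{\tau_1-2q_l}{nm}\Big]+2D=-2\langle P^z\rangle-4\eta+2D .$$

With $U=Y_2+2\eta$, it follows that $Y_2-Y_1=2U$ and

$$\langle R^z\rangle=2q-2U+4D+2\sum_n q_n/n^2 .\tag{16}$$

Finally, $\mathbf S^2$ commutes with $W_2$ and $W_3$, and it acts on characters as the radial Laplacian. The partition function of a segment through third order is therefore

$$\boxed{\;Z=\frac{1}{\sinh\frac u2}\;e^{t\lambda(\partial^2-1/4)}\,\sinh\tfrac u2\,\Big[Z_0-t\lambda^2\langle W_2\rangle-t\lambda^3\langle W_3\rangle\Big],\qquad \chi_N=\frac{\partial^2\ln Z}{T}\bigg|_{u=0}\;}\tag{17}$$

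with

$$\langle W_2\rangle=2(\partial+2c)q,$$

$$\langle W_3\rangle=(\partial+2c)\langle R^z\rangle-2\langle Q_z^2\rangle-2\langle Q_\perp^2\rangle-2\sum_n\frac{G_n^++G_n^0+G^-_n}{n^2}.$$

Equations (13), (15) and (16) give every term as an exponentially convergent sum, for both parities of $N$ and any $t$.

The limit of long segments, $t\to0$, yields (5) and also ties $\lambda$ to $J$. Up to exponentially small terms, $Z_0\propto e^{u^2/4t}$. Then $G_\mu=(Z_0/t)\,x_\mu b(x_\mu)$, and $G_0^0$ has the extra term $u^2Z_0/2t^2$. Define $\sigma(z)=zc(z)$ and

$$\Psi(z)=\ln\frac{2\pi}t-1+\gamma+\psi\Big(1+\frac{iz}{2\pi}\Big)=\Lambda(z)+i\pi\Big(c(z)-\frac1z\Big).$$

Here $\psi$ is the digamma function and $\Lambda$ is the real part of $\Psi$ on the real axis. We abbreviate $F(z)=z\Lambda(z)$ and $\Lambda_0=\Lambda(0)$.

The trapezoidal rule converts the mode sums into principal values. For large $M$,

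$$\sum_{0<|n|\le M}\frac{f(u+tn)}n=\mathcal I[f]-tf'(u),\qquad \mathcal I[f]={\rm P}\!\!\int_{-tM}^{tM}\frac{f(u+x)}x\,dx .$$

The functions $\Psi$, $z\Psi$ and $z\Psi^2$ are analytic in the lower half plane. Closing the contour there, and keeping the large arc, gives

$$\mathcal I[c]=H_M-1-\Lambda,\qquad \mathcal I[\sigma]=uH_M-F,$$

$$\mathcal I[\sigma\Lambda]=\frac u2\Big(H_M^2-\Lambda^2-1-\frac{\pi^2}{12}\Big)+\frac{\pi^2(\sigma^2-1)}{2u}.$$

Apart from the extra term in $G_0^0$, we thus have $\Phi_\mu=-(Z_0/t)[F(x_\mu)+t\sigma'(x_\mu)]$, and $q=\Phi_0^+/2$.

Because $q_n+q_{-n}=2q_0$, the sum $U$ can be written as

$$U=\lim_{M\to\infty}\Big[\sum_{n\le M}\sum_\alpha\frac\alpha n\,c(x^\alpha_n)\Phi^\alpha_n-q_0H_M^2\Big].$$

Using $c\sigma'=\frac14-\frac12\sigma''$, we obtain

$$\frac{tU}{Z_0}=\frac u2\Big(\Lambda^2+1+\frac{\pi^2}{12}\Big)-\frac{\pi^2(\sigma^2-1)}{2u}+t\Big[(\sigma\Lambda)'-\frac{F''}2\Big].$$

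In the last two terms of (16), $b(tn)$ combines into $c(tn)$. Identity (14) then gives

$$\frac t{Z_0}\Big[4D+2\sum_n\frac{q_n}{n^2}\Big]=\zeta(2)(4\sigma'-u)+2tc\,(F'-\Lambda_0).$$

The remaining sum in (15) is the asymptotics of the Dedekind function, $\sum b(tn)/n=\pi^2/6t-(\Lambda_0+1)/2$.

With $z=u+x$ and $x=tn$, equation (13) becomes

$$\frac t{Z_0}\langle Q_z^2\rangle=\frac{(F+t\sigma')^2}{4t}+\frac{F'H_M}2-\sum_{0<|n|\le M}\frac1{2n}\Big\{F'(u)c(z)+c'(z)\Big[F(x)+F(u)+\frac z2+\frac{uz}{2x}\Big]\Big\}.$$

The summand is regular at $z=0$, so we may take finite parts term by term. All terms but one are derivatives of $\mathcal I[c]$ and $\mathcal I[\sigma]$. The exception is

$${\rm f.p.}\!\int c'(u+x)\Lambda(x)\,dx=F'-1+\pi^2(c'+u^{-2}).$$

It follows by replacing $\Lambda$ with $\Psi$, shifting the contour to ${\rm Im}\,x=-\pi$, and using

$$\int\frac{\pi\,\psi(a+\frac12+iy)}{2\cosh^2\pi y}\,dy=\psi(a)+a\psi'(a)-1 .$$

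The result is

$$\frac t{Z_0}\langle Q_z^2\rangle=\frac{F^2-2\zeta(2)u^2c'}{4t}+\frac12\Big[F\sigma'+(u\Lambda^2)'+\frac12+u\Lambda'+\frac{u^2\Lambda''}2-\pi^2\Big(c'+\frac1{u^2}\Big)\Big].$$

Collecting terms, we find $-t\langle W_j\rangle/Z_0=f_j/t+w_j$ with

$$\begin{aligned}
f_2&=\tfrac12u^2\Lambda,\qquad w_2=\tfrac12u\sigma'+F'+2\sigma\Lambda,\\
f_3&=u^2\big(\Lambda^2+\tfrac12\Lambda+\tfrac12\big)+\tfrac12\pi^2,\\
w_3&=4\sigma\Lambda^2+2(\sigma+u\sigma')\Lambda+2(u\Lambda^2)'+F'+\tfrac12u\sigma'+3\sigma+\tfrac32+\pi^2\kappa,\\
\kappa&=\tfrac56\sigma+(4\sigma-2-2\sigma^3)/u^2 .
\end{aligned}$$

The operator $e^{t\lambda\partial^2}$ in (17) is a Gaussian convolution. Its saddle point lies at $u/(1-\lambda)+2\lambda^3f_2'$. Writing $\ln Z=f/t+\ln Z_B$, we get

$$f=\frac{\pi^2}6+\frac{u^2}{4(1-\lambda)}+\lambda^2f_2+\lambda^3(f_3+uf_2'),$$

$$\ln Z_B=\ln\frac{\sinh[u/(2-2\lambda)]}{\sqrt{2-2\lambda}\,\sinh(u/2)}+\lambda^2w_2+\lambda^3(w_3+uw_2'+2cf_2'+f_2'').$$

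Every undifferentiated $\Lambda$ is absorbed by $\bar\lambda=\lambda+2\Lambda\lambda^2+(4\Lambda^2+2\Lambda)\lambda^3$. This is the running coupling at the length $Le^{-\Lambda(u)}$, which does not depend on $L$. Through third order,

$$f=\frac{\pi^2}6(1+3\bar\lambda^3)+\frac{u^2}4\Big[1+\bar\lambda+\bar\lambda^2+(3+2u\Lambda')\bar\lambda^3\Big],\tag{18}$$

$$\begin{aligned}
\ln Z_B={}&-\ln\sqrt2+\bar\lambda\big(\sigma+\tfrac12\big)+\bar\lambda^2\big(\tfrac32\sigma+u^2c'+u\Lambda'+\tfrac14\big)\\
&+\bar\lambda^3\big[5\sigma+3u^2c'+\tfrac23u^3c''+(5+3\sigma)u\Lambda'+\tfrac32u^2\Lambda''+\tfrac53+\pi^2\kappa\big].
\end{aligned}\tag{19}$$

The two constants of the theory are fixed by the bulk. The factor $1+3\bar\lambda^3$ in (18) is the known correction $1+3g^3/8$ to the free energy [3,16], so $v$ is the true velocity $\pi J/2$. The term of order $u^2$ then determines the coupling at any length from the known $\delta(T)$:

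$$\delta(T)=\lambda_T+\lambda_T^2+3\lambda_T^3,\qquad \lambda_T\equiv\lambda(L=ev/2T).\tag{20}$$

No estimate of a scale enters. For $L>ev/2T$ one should re-expand $\ln Z$ in $\lambda_T$, and (18) and (19) show that no large logarithms then remain.

At zero field we use $\sigma=1+u^2/12-u^4/720+\dots$ and $\Lambda=\Lambda_0+\zeta(3)u^2/4\pi^2+\dots$. Differentiating (19), including the field dependence of $\bar\lambda$, gives

$$T\chi_B=\frac{\lambda_T}6+\Big(\frac5{12}+\frac{5\zeta(3)}{2\pi^2}\Big)\lambda_T^2+\Big(\frac43+\frac{25\zeta(3)}{2\pi^2}+\frac{11\pi^2}{180}\Big)\lambda_T^3 .$$

Inserting $\lambda_T=\delta-\delta^2-\delta^3$ from (20) yields (5).

We have checked the calculation in three ways:

- **(A)** The constant in the second line of (9) shifts the ground state by $\frac{13}{16}\lambda^2$, in units of $\pi v/L$. Of this, $\frac1{16}\lambda^2$ renormalizes the velocity in the Casimir energy. The remaining $\frac34\lambda^2$ is the result of Affleck and Qin [12]. Through second order, (18) also reproduces the field dependence found by Lukyanov [3].

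- **(B)** Rotational symmetry requires $\langle Q_\perp^2\rangle=2\langle Q_z^2\rangle$ at $u=0$. The two sides were evaluated separately above. Both equal $(Z_0/t)(\pi^2/6t+\Lambda_0^2+\frac12-\pi^2/12)$.

- **(C)** At an imaginary field $u=2\pi i(1-s)$ with $s\to0$, the two leading levels of the transfer matrix along the chain nearly cross. In units of $2\pi T/v$ they are split by $2s$ and mixed by $\lambda$, and they have equal overlap with the boundary. The most singular terms must therefore be those of $Z_B\propto1+y/\sqrt{1+y^2}$ with $y=-\lambda/s$, namely
$$\ln Z_B\sim-\frac\lambda s-\frac{\lambda^2}{2s^2}+\frac{\lambda^3}{6s^3}.$$
Inserting $\sigma\to-1/s$ and $\Lambda\to-1/2s$ in (19) gives exactly these three coefficients. The two-level energy has no $\lambda^3$ term. This confirms the term $2u\Lambda'$ in (18), which is absent from the isotropic formula of reference [3].

Check (C) matters because our second order differs from reference [9], which gives

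$$\chi_B=\frac a{\pi^2J}+\frac g{12T}+\frac{g^2}{8T}\Big(0.66-\frac{\psi''(1)}{\pi^2}\Big),$$

with $a=1.5$ fitted to Monte Carlo data. Equation (5) replaces $0.66$ by $\frac12+3\zeta(3)/\pi^2=0.865$. The terms $\frac12-\psi''(1)/\pi^2$ were derived analytically there and agree with ours. The difference lies in the part that they integrated numerically. Our $3\zeta(3)/\pi^2$ comes from the term $F'$ in $w_2$, whose coefficient is tested by (C).

The new terms are sizable in Sr₂CuO₃. For $J=2200$ K and $T=100$ K we have $\delta\approx0.10$. The second and third orders in (5) then add about 33% and 11% to the leading term. At $T=J/30$ the fitted formula of reference [9] gives $T\chi_B\approx0.025$, of which only $0.020$ comes from its logarithmic terms. Equation (6) gives $0.023$ without a fit.

The higher orders also determine how $J$ enters the impurity term. By (3) and (6), the scale of its logarithm is

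$$T_B=T_0\exp\Big[-\frac34-\frac{15\zeta(3)}{2\pi^2}\Big]=0.543\,J .$$

The first-order formula has $2.87J$ in its place, and reference [9] implies $0.74J$. A value of $J$ read from the impurity term alone would be too small by a factor of 5.3 or 1.4, respectively, however low the temperature.

We have not refitted the experimental data and do not claim a new numerical value of $J$. Our series is asymptotic and requires $N\gg1$ and $T\ll J$. We have not computed power corrections such as the constant $a$, although for dilute breaks a constant merely shifts $\chi^{VV}$. As in earlier work, couplings between segments are neglected.

In conclusion, equations (17) and (20) give the susceptibility of a finite Heisenberg segment two orders beyond the previous result, throughout the crossover from its ground state to the thermodynamic limit. For dilute breaks they reduce to (6), which expresses the impurity term through the bulk curve alone. A new fit of Sr₂CuO₃ with this term in place of the Curie–Weiss law would be worthwhile.

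---

[1] J. C. Bonner and M. E. Fisher, Phys. Rev. **135**, A640 (1964).

[2] S. Eggert, I. Affleck and M. Takahashi, Phys. Rev. Lett. **73**, 332 (1994).

[3] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998), Eqs. (3.17)–(3.20). His $J$ is half of ours.

[4] D. C. Johnston *et al.*, Phys. Rev. B **61**, 9558 (2000).

[5] S. Eggert, arXiv:cond-mat/9508037.

[6] N. Motoyama, H. Eisaki and S. Uchida, Phys. Rev. Lett. **76**, 3212 (1996).

[7] S. Fujimoto and S. Eggert, Phys. Rev. Lett. **92**, 037206 (2004); A. Furusaki and T. Hikihara, Phys. Rev. B **69**, 094429 (2004).

[8] J. Sirker, N. Laflorencie, S. Fujimoto, S. Eggert and I. Affleck, Phys. Rev. Lett. **98**, 137205 (2007).

[9] J. Sirker, S. Fujimoto, N. Laflorencie, S. Eggert and I. Affleck, J. Stat. Mech. P02015 (2008), arXiv:0801.1201, Eqs. (5.3)–(5.9).

[10] K. K. Kozlowski and B. Pozsgay, arXiv:1201.5884; B. Pozsgay and O. Rákos, arXiv:1804.09992.

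[11] S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992).

[12] I. Affleck and S. Qin, J. Phys. A **32**, 7815 (1999).

[13] A. Eckardt and E. Anisimovas, New J. Phys. **17**, 093039 (2015).

[14] C. Bachas and M. R. Gaberdiel, arXiv:hep-th/0411067.

[15] T. Eguchi and H. Ooguri, Nucl. Phys. B **282**, 308 (1987); D. Bernard, Nucl. Phys. B **303**, 77 (1988).

[16] J. L. Cardy, J. Phys. A **19**, L1093 (1986); I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).
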